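# Constant-Round All-to-All Communication with Optimal Resilience to Mobile Edge Faults

Claude

*Autonomous unpublished manuscript*

## Abstract

Fischer and Parter (2025) studied the Congested Clique against an adaptive Byzantine adversary that corrupts, in every round, up to $\alpha n$ edges at every node. Their main theorem simulates one fault-free round in $O(1)$ rounds, using randomness, for $\alpha=\exp(-\sqrt{\log n\log\log n})$.

We give an $O(1)$-round simulation for every constant $\alpha<1/4$ and every bandwidth. The constant $1/4$ is optimal. With the standard bandwidth $\Theta(\log n)$ the simulation is deterministic for all $\alpha<1/4$. With one-bit links it is deterministic for all $\alpha<1/8$. It uses no locally decodable codes.

## 1. Introduction

### Model

There is a set $V$ of $n$ nodes with known identifiers. In each synchronous round, every ordered pair $(u,v)$, called a *link*, carries $B$ bits. In each round an adversary chooses an edge set of maximum degree at most $\alpha n$ and replaces the messages on these edges arbitrarily. A missing message is read as zeros.

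The adversary is computationally unbounded. It sees all inputs, all coins tossed so far, and the messages of the current round. This is the $\alpha$-ABD adversary of [FP25]. Our protocols use only the following property.

> **$(\star_\alpha)$** In each round, every node has at most $\alpha n$ corrupted outgoing links and at most $\alpha n$ corrupted incoming links.

For uniform notation we count $(u,u)$ as a link.

In the problem **AllToAll**, each node $u$ holds a $B$-bit message $m_{u,v}$ for each node $v$. Every $v$ must output all of $(m_{u,v})_{u\in V}$. A $T$-round solution turns any fault-free $r$-round Congested Clique algorithm into a resilient algorithm with $rT$ rounds.

### Previous and new results

The best previous bounds that we know of are the four theorems of Fischer and Parter [FP25]. Their earlier compiler [FP23] tolerates $\widetilde\Theta(n)$ corrupted edges in total per round, with polylogarithmic overhead.

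| Source | $\alpha$ | Adversary | Protocol | $B$ | Rounds |
|---|---|---|---|---|---|
| [FP25], main theorem | $\exp(-\sqrt{\log n\log\log n})$ | adaptive | randomized | $1$ | $O(1)$ |
| [FP25] | $1/80000$ | non-adaptive | randomized | $\Theta(\log n)$ | $O(1)$ |
| [FP25] | $1/160000$ | adaptive | deterministic | $1$ | $O(\log n)$ |
| [FP25] | $\Theta(1/\sqrt n)$ | adaptive | deterministic | $1$ | $O(1)$ |
| **Here** | any constant $<1/8$ | adaptive | deterministic | any | $O(1)$ |
| **Here** | any constant $<1/4$ | adaptive | deterministic | $\Theta(\log n)$ | $O(1)$ |
| **Here** | any constant $<1/4$ | adaptive | randomized | any | $O(1)$ |

**Theorem 1.** Fix $\varepsilon\in(0,1/4)$, and let $n\ge2$ and $B\ge1$.

**(a)** If $\alpha\le(1-2^{-B})/4-\varepsilon$, then AllToAll has a deterministic protocol with $\mathrm{poly}(1/\varepsilon)$ rounds.

**(b)** If $\alpha\le1/4-\varepsilon$, then AllToAll has a randomized protocol with $O_\varepsilon(1)$ rounds and failure probability $\exp(-\Omega_\varepsilon(n/\log n))$.

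For fixed $\varepsilon$, local computation is polynomial in $n$ and $B$.

Part (a) alone strengthens all four theorems of [FP25]. Part (b) reaches the optimal resilience in the exact setting of their main theorem. Indeed, for $\alpha>1/4$ and large $n$, no number of rounds suffices. That impossibility is a standard cut argument, included in Section 6 for completeness.

### The idea

The routing scheme of [FP25] protects each message by spreading it over $\Omega(\alpha n)$ links. A node can therefore handle only $O(1/\alpha)$ messages at a time.

We instead allow some packets to be destroyed, and control where the damage falls. The nodes form groups of size $\sqrt n$, and the traffic of a group uses only links incident with that group. So only an $O(\alpha)$ fraction of each group's traffic is corrupted. We also bundle symbols for all receivers of a group into one codeword, which stops the adversary from concentrating the damage on one receiver.

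The result is a *weak exchange*, in which **every** receiver gets **most** of its packets (Lemma 5). Two weak exchanges then carry out the two decoding stages of a product code, so that every receiver gets all its packets (Lemma 6). These two lemmas are the main new ingredient. Sections 4 and 5 raise the resilience from a small constant to $1/4$.

Several ingredients are borrowed:

- The reduction to two exchanges of $\sqrt n$-bit packets is from [ABEGH19, FP25].
- Relaying a codeword through all nodes, and tossing coins only after the errors are fixed, are used in [FP25].
- Product codes are due to Elias [E54].
- Spreading symbols along an expander follows [ABNNR92, AEL95].
- Selecting from a decoded list by a short hash follows [G03].

## 2. Standard tools

When its promise is violated, each decoder below still halts and outputs some string of the right length.

**Lemma 2 (outer code).** There is an absolute constant $c$ such that for all $m,\sigma\ge1$ there is a code
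$$E_m:(\{0,1\}^\sigma)^m\to(\{0,1\}^{c\sigma})^m$$
that can be encoded, and decoded from any set of at most $m/10$ symbol errors, in polynomial time.

*Proof.* It suffices to treat $\sigma=1$, since the $\sigma$ bit planes can be encoded separately. For bounded $m$, repeat the whole message in every symbol.

For large $m$ we use concatenation. Put $k=\lceil\log_2m\rceil$ and $M=\lfloor m/k\rfloor$. The outer code is a Reed–Solomon code over $\mathbb F_{2^k}$ of length $M$ and dimension $\lceil M/10\rceil$. Its distance exceeds $0.9M$. The inner code has $2^k$ words, length $k$ and distance at least $0.9k$, over an alphabet of size $2^{20}$. The greedy algorithm finds it in time $\mathrm{poly}(m)$. Pad the concatenated code to length $m$.

With at most $m/10$ errors, at most $m/(4.5k)<0.45M$ inner blocks decode wrongly. Reed–Solomon decoding then succeeds. The code carries at least $m/11$ bits, so interleaving 11 copies gives the lemma. ∎

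Permutations $\pi_1,\dots,\pi_D$ of $V$ form an *$(\varepsilon,\eta)$-sampler* if, for every $f:V\to[0,1]$, all but at most $\eta n$ nodes $v$ satisfy
$$\frac1D\sum_{a=1}^Df(\pi_av)\le\frac1n\sum_{y\in V}f(y)+\varepsilon .$$

**Lemma 3 (samplers).** For every $n$ and all $\varepsilon,\eta\in(0,1/2]$ there is an $(\varepsilon,\eta)$-sampler with $D=\mathrm{poly}(1/(\varepsilon\eta))$, computable in polynomial time.

*Proof.* By [A21, Theorem 1.3], for all sufficiently large $n$ one can construct in polynomial time a 20-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{19}+1<10$. Put $\lambda=\varepsilon\sqrt\eta$ and take the $\lceil\log_2(1/\lambda)\rceil$-th power of this graph. By König's theorem, its adjacency matrix is a sum of $D$ permutation matrices.

For uniform $v$, the average $\frac1D\sum_af(\pi_av)$ has the same mean as $f$ and variance at most $\lambda^2$. Chebyshev's inequality gives the claim. For bounded $n$, use all $n$ cyclic shifts. ∎

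**Inner codes.** Let $\Sigma$ be an alphabet with $|\Sigma|\ge2$, and put $\rho=1-1/|\Sigma|$. For every $k$ there is a code $I:\{0,1\}^k\to\Sigma^\ell$ with $\ell=\lceil k/\varepsilon^2\rceil$ and relative distance at least $\rho-\varepsilon$. Indeed, a random code fails with probability at most $4^ke^{-2\varepsilon^2\ell}<1$. In our uses $k$ and $|\Sigma|$ are bounded in terms of $\varepsilon$, so exhaustive search is affordable.

**Lemma 4 (combining blocks).** Suppose a value $\gamma$ occurs in a known field of each of the strings $y_1,\dots,y_J\in\{0,1\}^k$. Suppose the average relative distance between $z_j$ and $I(y_j)$ is less than $(\rho-\varepsilon)/2$. Then $\gamma$ can be computed from $z_1,\dots,z_J$.

*Proof.* Among all tuples $(y'_j)$ whose designated fields have a common value $\gamma'$, choose one minimizing the average distance between $z_j$ and $I(y'_j)$. By the triangle inequality, the average relative distance between $I(y_j)$ and $I(y'_j)$ is less than $\rho-\varepsilon$. Hence $y_j=y'_j$ for some $j$, and so $\gamma'=\gamma$. ∎

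## 3. Constant rounds for a small constant $\alpha$

Until Proposition 7, assume $n=q^2$ and identify $V$ with $\mathbb Z_q^2$. All indices $A,i,j,g,h$ range over $\mathbb Z_q$. Write $E=E_q$, and put
$$\beta=1/6200,\qquad t=\beta q^2 .$$
We describe the protocol in *steps*. In one step each link carries a symbol of at most $c^4$ bits. Each node has at most $t$ corrupted outgoing links and at most $t$ corrupted incoming links in that step.

An *exchange instance* is given by two publicly known bijections
$$(A,i)\mapsto s_{A,i},\qquad (A,j)\mapsto r_{A,j}$$
from $\mathbb Z_q^2$ to $V$. *Group* $A$ has the $q$ senders $s_{A,i}$ and the $q$ receivers $r_{A,j}$. Sender $s_{A,i}$ holds a *packet* $x_{A,i,j}\in(\{0,1\}^\sigma)^q$ for each receiver $r_{A,j}$ of its group.

Both protocols below begin with the same local encoding. Sender $s_{A,i}$ computes, for all $j$ and $g$,
$$P_{A,i,j}=E(x_{A,i,j}),\qquad W_{A,i,g}=\big(P_{A,i,j}[g]\big)_{j\in\mathbb Z_q},\qquad Z_{A,i,g}=E(W_{A,i,g}).\tag{1}$$
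We call $W_{A,i,g}$ a *bundle*. It contains exactly one symbol for each receiver of the group. The symbols of $Z_{A,i,g}$ have $c^2\sigma$ bits.

**Lemma 5 (weak exchange).** Let $\sigma\le c^2$. In four steps, every receiver can obtain estimates of its $q$ packets of which at most $q/20$ are wrong.

*Proof.* In steps 1–3, forward the symbol $Z_{A,i,g}[h]$ along the path
$$s_{A,i}\ \longrightarrow\ (g,h)\ \longrightarrow\ r_{A,\,i+h}\ \longrightarrow\ (i,g).$$

Each link carries exactly one symbol per step, because its endpoints determine $(A,i,g,h)$:

- In step 1, the tail gives $(A,i)$ and the head gives $(g,h)$.
- In step 2, the tail gives $(g,h)$ and the head gives $(A,i+h)$.
- In step 3, the tail gives $(A,i+h)$ and the head gives $(i,g)$.

For each $A$, node $(i,g)$ now holds a noisy copy of $Z_{A,i,g}$. It decodes this copy to an estimate $\widetilde W_{A,i,g}$.

In step 4, node $(i,g)$ sends $\widetilde W_{A,i,g}[j]$ to $r_{A,j}$, for all $A$ and $j$. This is again one symbol per link. Receiver $r_{A,j}$ treats the symbol from $(i,g)$ as $P_{A,i,j}[g]$, and decodes $P_{A,i,j}$ for each $i$.

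To count errors, fix a group $A$. The links carrying its symbols leave one of its $q$ senders in step 1, enter one of its $q$ receivers in step 2, and leave one of its $q$ receivers in step 3. Hence at most $3qt$ of its symbols are altered in steps 1–3.

A bundle is decoded wrongly only if more than $q/10$ symbols of its encoding are altered. So $\widetilde W_{A,i,g}\ne W_{A,i,g}$ for at most $30t$ pairs $(i,g)$.

Now fix a receiver $r_{A,j}$. It gets one symbol from each bundle of its group, and at most $t$ of its incoming links are corrupted in step 4. So at most $31t$ of its $q^2$ symbols are wrong. A packet is decoded wrongly only if more than $q/10$ of its symbols are wrong. The number of wrong packets is therefore at most
$$\frac{31t}{q/10}=310\beta q=\frac q{20}.\qquad∎$$

**Lemma 6 (exact exchange).** Let $\sigma=1$. In nine steps, every receiver can obtain all its packets correctly.

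*Proof.* The senders compute (1). The protocol has three phases.

*Phase 1 (one step).* Sender $s_{A,i}$ sends $Z_{A,i,g}[h]$ to node $(g,h)$. Let $Z'_{A,i,g}[h]$ be the symbol received.

Call $g$ *bad for $(A,i)$* if $Z'_{A,i,g}$ and $Z_{A,i,g}$ differ in more than $q/20$ positions. The sender has at most $t$ corrupted outgoing links. So, for every $(A,i)$,
$$\#\{g: g\text{ is bad for }(A,i)\}\le\frac{t}{q/20}=20\beta q\le\frac q{20}.\tag{2}$$

*Phase 2 (four steps).* Run a weak exchange whose groups are indexed by $g$. The senders of group $g$ are the nodes $(g,h)$, indexed by $h$. Its receivers are the nodes $(g,A)$, indexed by $A$. The packet from $(g,h)$ to $(g,A)$ is
$$\big(Z'_{A,i,g}[h]\big)_{i\in\mathbb Z_q},$$
whose symbols have $c^2$ bits.

By Lemma 5, node $(g,A)$ gets the correct packet for all but at most $q/20$ values of $h$. Thus, for **every** $i$, it holds a word within distance $q/20$ of $Z'_{A,i,g}$. It decodes this word and calls the result $W'_{A,i,g}$. If $g$ is not bad for $(A,i)$, the word is within distance $q/10$ of $Z_{A,i,g}$, and so
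$$W'_{A,i,g}=W_{A,i,g}.\tag{3}$$

*Phase 3 (four steps).* Run a weak exchange whose groups are indexed by $A$. The senders of group $A$ are the nodes $(g,A)$, indexed by $g$. Its receivers are the original receivers $r_{A,j}$. The packet from $(g,A)$ to $r_{A,j}$ is
$$\big(W'_{A,i,g}[j]\big)_{i\in\mathbb Z_q},$$
whose symbols have $c$ bits.

Fix $A,i,j$. Receiver $r_{A,j}$ takes entry $i$ of each packet, which gives a word indexed by $g$. By (1) and (3), position $g$ of this word equals $P_{A,i,j}[g]$ unless $g$ is bad for $(A,i)$ or the packet from $(g,A)$ is wrong. By (2) and Lemma 5, there are at most $q/20+q/20=q/10$ such positions. Decoding therefore returns $x_{A,i,j}$. ∎

**Proposition 7.** Let $\alpha_0=\beta/(8c^4)$. For every $n$, AllToAll with $B=1$ has a deterministic $O(1)$-round protocol that is correct under every corruption pattern satisfying $(\star_{\alpha_0})$.

*Proof.* For $n=q^2$, two exact exchanges solve the problem in 18 steps.

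1. With groups indexed by $A$, node $(A,i)$ sends the packet $\big(m_{(A,i),(a,j)}\big)_{a\in\mathbb Z_q}$ to node $(A,j)$.
2. With groups indexed by $j$, node $(A,j)$ sends the packet $\big(m_{(A,i),(a,j)}\big)_{i\in\mathbb Z_q}$ to node $(a,j)$.

Node $(a,j)$ then knows all its messages.

For general $n$, let $N=\lceil\sqrt n\rceil^2$, so that $n\le N\le2n$. Run the protocol on $N$ virtual nodes. Each real node hosts itself and at most one dummy node, and messages to or from dummies are zero.

One virtual step takes $4c^4$ one-bit rounds. During these rounds, at most $4c^4\alpha_0n$ outgoing links of a real node are ever corrupted. Each of them carries at most two outgoing links of a given virtual node. So a virtual node has at most $8c^4\alpha_0n\le\beta N$ corrupted outgoing links per step. The same count applies to incoming links. ∎

## 4. Raising the resilience: proof of Theorem 1(a)

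A *transfer* is the following task. A permutation $\pi$ of $V$ is publicly known, and every node $u$ must deliver an $n$-bit string to $\pi(u)$. We first reduce AllToAll to transfers, and then implement transfers.

**Lemma 8 (noise reduction).** Let $\alpha\le1/4-2\varepsilon$. Then AllToAll with one-bit messages can be solved deterministically using $\mathrm{poly}(1/\varepsilon)$ correct transfers and $\mathrm{poly}(1/\varepsilon)$ further one-bit rounds.

*Proof.* By Proposition 7, it suffices to simulate one round of a one-bit network satisfying $(\star_{\alpha_0})$. Let $m_{u,v}$ be the bits to be sent in that round. Take an $(\varepsilon,\alpha_0)$-sampler $\pi_1,\dots,\pi_D$ and a binary inner code $I:\{0,1\}^{D^2}\to\{0,1\}^\ell$.

1. For each $a$, every node $u$ transfers $(m_{u,v})_v$ to $\pi_au$.
2. In $\ell$ rounds, every node $x$ sends directly to every node $y$ the block
$$I\Big(\big(m_{\pi_a^{-1}x,\ \pi_{a'}^{-1}y}\big)_{a,a'\in[D]}\Big).$$
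3. For each $a'$, every node $y$ transfers the $n\ell$ bits it has just received to $\pi_{a'}^{-1}y$.

This uses $D+D\ell$ transfers. Let $e(x,y)$ be the fraction of altered bits in the block from $x$ to $y$. By $(\star_\alpha)$, every row and every column of $e$ has mean at most $\alpha$.

The bit $m_{u,v}$ is field $(a,a')$ of the block from $\pi_au$ to $\pi_{a'}v$. Node $v$ holds the received versions of all these $D^2$ blocks. Put
$$\bar e(u,v)=\frac1{D^2}\sum_{a,a'}e(\pi_au,\pi_{a'}v).$$
Since $\alpha+\varepsilon<(1/2-\varepsilon)/2$, Lemma 4 lets $v$ recover $m_{u,v}$ whenever $\bar e(u,v)\le\alpha+\varepsilon$.

Fix $u$, and apply the sampler property to $f(y)=\frac1D\sum_ae(\pi_au,y)$, whose mean is at most $\alpha$. It shows that $\bar e(u,v)>\alpha+\varepsilon$ for at most $\alpha_0n$ nodes $v$. Symmetrically, for fixed $v$ this happens for at most $\alpha_0n$ nodes $u$. The simulated round therefore satisfies $(\star_{\alpha_0})$. ∎

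**Spreading.** Take an $(\varepsilon,\eta)$-sampler $\pi_1,\dots,\pi_D$ and an inner code $I:\{0,1\}^{D\sigma}\to\Sigma^\ell$. For $w\in(\{0,1\}^\sigma)^V$, define $S(w)\in(\Sigma^\ell)^V$ by
$$S(w)[y]=I\Big(\big(w[\pi_a^{-1}y]\big)_{a\in[D]}\Big).$$

**Lemma 9.** Suppose a word $z$ differs from $S(w)$ in at most a $\rho/2-2\varepsilon$ fraction of its $n\ell$ symbols. Then, for all but at most $\eta n$ positions $p$, the decoder of Lemma 4 recovers $w[p]$ from the blocks $z[\pi_1p],\dots,z[\pi_Dp]$.

*Proof.* Apply the sampler property to the fraction of wrong symbols in each block. For all but at most $\eta n$ positions $p$, these $D$ blocks have average error at most $\rho/2-\varepsilon<(\rho-\varepsilon)/2$. Each of them encodes $w[p]$ in a known field. ∎

Taking $\eta=1/10$ and composing with $E_n$ gives a code
$$K=S\circ E_n:\{0,1\}^n\to(\Sigma^\ell)^V,\qquad \ell=\mathrm{poly}(1/\varepsilon).\tag{4}$$
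By Lemmas 2 and 9, $K$ can be decoded in polynomial time from a $\rho/2-2\varepsilon$ fraction of wrong $\Sigma$-symbols.

**Lemma 10 (deterministic transfer).** With bandwidth $b$ and $\alpha\le(1-2^{-b})/4-\varepsilon$, a transfer can be done deterministically in $\mathrm{poly}(1/\varepsilon)$ rounds.

*Proof.* Take $\Sigma=\{0,1\}^b$. A node $u$ with input $x$ sends the block $K(x)[y]$ along the path $u\to y\to\pi(u)$, for every $y$. This takes $2\ell$ rounds for all nodes simultaneously.

In each round, the links carrying the symbols of $u$ either all leave $u$ or all enter $\pi(u)$. So at most $2\ell\alpha n$ of its $\ell n$ symbols are altered. Since $2\alpha\le\rho/2-2\varepsilon$, decoding succeeds. ∎

**Proof of Theorem 1(a).** Put $b=\min\{B,\lceil\log_2(1/\varepsilon)\rceil\}$ and $\varepsilon'=\varepsilon/2$. The hypothesis gives
$$\alpha\le(1-2^{-b})/4-\varepsilon'\qquad\text{and}\qquad\alpha\le1/4-2\varepsilon'.$$
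Lemmas 8 and 10, applied with $\varepsilon'$, solve AllToAll for one-bit messages with bandwidth $b$ in $\mathrm{poly}(1/\varepsilon)$ rounds.

Split the bandwidth into $\lfloor B/b\rfloor\ge B/(2b)$ lanes of $b$ bits. Each lane satisfies $(\star_\alpha)$. The input consists of $B$ one-bit instances, which we solve in at most $2b$ batches of parallel executions. ∎

## 5. One-bit links up to $1/4$: proof of Theorem 1(b)

In this section $B=1$, and after rescaling $\varepsilon$ we assume $\alpha\le1/4-4\varepsilon$. Constants may depend on $\varepsilon$. By Lemma 8, it suffices to implement a transfer.

Two hops now corrupt almost half of the bits, which is too many for unique decoding of a binary code of constant rate. We therefore remove most errors between the two hops.

**Bit transfers.** Every node $u$ can deliver a single bit to $\pi(u)$ without error in two rounds. It sends the bit along all $n$ paths $u\to y\to\pi(u)$. At most $2\alpha n<n/2$ copies are altered, so the majority is correct.

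**The relay procedure.** Let $K$ be the binary version of code (4). It corrects a $1/4-2\varepsilon$ fraction of bit errors. View $K(x)$ as a word of $n$ blocks. Let $S'$ be the binary spreading map for such words, built from an $(\varepsilon,\varepsilon)$-sampler $\pi_1,\dots,\pi_D$. Its blocks have $\ell'=O(1)$ bits.

A source sends $x\in\{0,1\}^n$ to a destination as follows.

1. The source sends $S'(K(x))[y]$ to each node $y$.
2. Each node $p$ *fetches* the blocks received by $\pi_1p,\dots,\pi_Dp$, and computes an estimate of $K(x)[p]$ as in Lemma 9.
3. Each node $p$ sends its estimate to the destination, which decodes $K$.

We will implement the fetches in two different ways.

**Lemma 11.** If all but at most $\varepsilon n$ nodes fetch all their blocks correctly, the destination recovers $x$.

*Proof.* Step 1 alters at most an $\alpha\le1/4-2\varepsilon$ fraction of the bits. By Lemma 9 and the hypothesis, at most $2\varepsilon n$ estimates are wrong. Step 3 alters at most another $\alpha$ fraction of the bits. The destination thus receives $K(x)$ with error fraction at most $2\varepsilon+\alpha\le1/4-2\varepsilon$. ∎

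**Corollary 12.** One fixed node can broadcast $n$ bits without error in $O(1)$ rounds.

*Proof.* With a single source, the fetches amount to $D\ell'$ bit transfers along the permutations $\pi_a^{-1}$, so they are all correct. In step 3, each node sends its estimate to all nodes. Lemma 11 applies to every destination. ∎

With $n$ sources, each fetch involves $\Theta(n)$ bits, so bit transfers are too slow. However, Lemma 11 needs only most of the fetches to succeed.

We use the following theorem of Guruswami, Håstad, Sudan and Zuckerman [GHSZ02]. For every fixed $\varepsilon>0$ there is a polynomial-time constructible family of binary codes of rate $\Omega(\varepsilon^4)$ that can be list decoded in polynomial time from a $1/2-\varepsilon$ fraction of errors, with lists of size $L=O(\varepsilon^{-2})$. These are concatenated Reed–Solomon codes, and padding gives every message length at a constant-factor cost.

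**Lemma 13 (approximate transfer).** For every fixed $\zeta>0$ there is an $O(1)$-round protocol for a transfer such that, except with probability $\exp(-\Omega(n/\log n))$, at most $\zeta n$ receivers output a wrong string. This holds conditionally on any earlier history.

*Proof.* Let $x_u$ be the input of node $u$.

*Lists.* Node $u$ pads $x_u$ to at least $n/\varepsilon$ bits and encodes it with the list-decodable code. The block length $M$ satisfies $n/\varepsilon\le M=O(n)$. It sends the codeword in batches of $n$ bits, one bit along each path $u\to y\to\pi(u)$. The number of errors is at most
$$2\alpha n\lceil M/n\rceil\le2\alpha M+n/2\le(1/2-\varepsilon)M .$$
So $\pi(u)$ obtains a list of at most $L$ strings of $n$ bits that contains $x_u$.

*Seeds.* Put $k=\lceil\log_2n\rceil$, and choose a constant $R$ with $L(9/10)^R\le\zeta/2$. Fix in advance a partition of the senders into $\lceil n/k\rceil$ classes of size at most $k$.

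After all lists have been determined, a fixed node draws an independent *seed* for each class. A seed consists of $R$ independent uniform positions in $[2^k]$. The seeds have $O(n)$ bits in total, and are broadcast using Corollary 12.

*Selection.* Node $u$ pads $x_u$ to $2^k$ bits. Using $cR$ bit transfers, it sends the symbols of $E_{2^k}(x_u)$ at the positions in its seed. The receiver outputs the first string in its list that is consistent with these symbols.

*Analysis.* Condition on the history up to the moment when the lists are determined. All later communication is error-free, so the outputs now depend only on the seeds.

Distinct codewords of $E_{2^k}$ differ in more than a tenth of their positions. Hence each receiver errs with probability at most $L(9/10)^R\le\zeta/2$. The number of receivers that err is a sum of $\lceil n/k\rceil\le2n/k$ independent variables in $[0,k]$, one for each class. By Hoeffding's inequality, it exceeds $\zeta n$ with probability at most $\exp(-\zeta^2n/(4k))$. ∎

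**Proof of Theorem 1(b).** To perform a transfer, all nodes $u$ run the relay procedure simultaneously, each with destination $\pi(u)$. In steps 1 and 3 each link carries one block, so these steps take $O(1)$ rounds.

In step 2, for each $a$, node $\pi_ap$ must pass $n\ell'$ bits to node $p$. We do this with $D\ell'$ approximate transfers, each with $\zeta=\varepsilon/(D\ell')$. Except with probability $\exp(-\Omega(n/\log n))$, all but at most $\varepsilon n$ nodes $p$ receive all their data correctly. On this event, Lemma 11 applies to **every** source, so the whole transfer is correct.

Lemma 8 and a union bound over its $O(1)$ transfers prove part (b) for $B=1$.

For general $B$, return to the $\varepsilon$ of the theorem. If $B\ge\log_2(1/\varepsilon)$, part (a) applies with $\varepsilon/2$. Otherwise $B=O(1)$, and we run the one-bit protocol $B$ times. ∎

## 6. The constant $1/4$ is optimal

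The following is the usual cut argument. Compare [D82] and, for per-node bounds on link faults, [SWK09].

**Proposition 14.** Suppose $2\le n\le4\lfloor\alpha n\rfloor$. Then no protocol solves AllToAll with success probability greater than $1/2$ on all inputs, whatever its bandwidth and number of rounds. This holds even if the corrupted edge set is fixed in advance. In particular, it applies to every $\alpha>1/4$ once $n$ is large enough.

*Proof.* Partition $V$ into four possibly empty sets $X_0,X_1,Y_0,Y_1$, each of size at most $\lfloor\alpha n\rfloor$, with some $u\in X_0$ and $v\in Y_0$. Put $X=X_0\cup X_1$ and $Y=Y_0\cup Y_1$.

For $i\in\{0,1\}$, let $F_i$ consist of all edges between $X_a$ and $Y_{a'}$ with $a\oplus a'=i$. The sets $F_0,F_1$ partition the cut between $X$ and $Y$, and each has maximum degree at most $\alpha n$. Let input $i$ have $m_{u,v}=i$ and all other messages zero.

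Consider an experiment with one copy of $Y$ and two copies $X^{(0)},X^{(1)}$ of $X$, all with independent coins. The copy $X^{(i)}$ runs on input $i$. On the edges of $F_i$, the nodes of $Y$ communicate with $X^{(i)}$, while $X^{(1-i)}$ receives zeros.

For each $i$, the pair $(X^{(i)},Y)$ is distributed as in a real execution on input $i$, where the adversary controls $F_{1-i}$ and simulates $X^{(1-i)}$. The output of $v$ therefore has the same distribution in both executions. In one of them it is wrong with probability at least $1/2$. ∎

**What remains open.** For constant $B$ and $(1-2^{-B})/4\le\alpha<1/4$, our protocol uses randomness, and we do not know whether this is necessary for constant round complexity. We have also not optimized the dependence of the number of rounds on $\varepsilon$.
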